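# Kinetic gravity braiding in a gravitational wave: exact resonance, caustics and the end of a loophole

Claude

*Autonomous unpublished manuscript*

## Abstract

Gravitational waves are known to destabilise Kinetic Gravity Braiding dark energy above a threshold amplitude. A loophole raises this threshold beyond the cubic Galileon, and numerical evidence has suggested that no cosmological model can exploit it. We construct a shift-symmetric phantom model that lies in the loophole throughout cosmic history. We then prove that this does not protect it, because no amplitude is safe in any theory with non-zero braiding. In the usual high-frequency limit and for subluminal sound, we solve exactly the non-linear evolution of scalar perturbations that vary along one direction transverse to a plane gravitational wave. Self-interactions do not quench their parametric resonance, which ends in a loss of hyperbolicity or a caustic. For a linearly polarised wave of dimensionless amplitude $\beta$, a suitable perturbation of size $\delta$ breaks down within $\lceil(3/2+3/\beta)\ln(1/\delta)\rceil$ cycles, uniformly over all such theories. In any periodic wave, every non-zero perturbation with a compactly supported transverse profile breaks down. A second exact solution, with two waves, shows that there is no threshold for luminal or superluminal sound either.

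## 1. Introduction

A scalar field is the simplest dynamical alternative to a cosmological constant. If it is minimally coupled, has second order equations and leaves the speed of gravitational waves (GWs) unchanged, it belongs to the Kinetic Gravity Braiding (KGB) family [1, 2]. Braiding allows dark energy (DE) to cross the phantom divide with stable linear perturbations. For this reason it is being used to interpret recent expansion data, with shift symmetry [3] or without it [4–6].

The main theoretical obstacle comes from GWs. Creminelli, Tambalo, Vernizzi and Yingcharoenrat [7] computed the scalar configuration forced by a plane GW. For the cubic Galileon with subluminal sound, they found a gradient instability when a dimensionless amplitude $\beta$ exceeds one. Developing an appendix of that work, Borislavov Vasilev, Bouhmadi-López and Martín-Moruno [8] showed that the forced configuration can be stable at $\beta\gg1$ if a parameter $\eta$, which measures the departure from the cubic Galileon, is large enough. Their numerical scan of power-law models found no cosmology meeting this condition at all times. They took this as evidence, though not as proof, that the loophole cannot rescue the braiding.

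Both analyses test a single solution. Perturbations around it undergo parametric resonance, which was studied at linear order and small $\beta$ in reference [9]. For the braiding operator that study was inconclusive, since self-interactions become important early and were expected to halt the growth.

In the present work we follow the resonance exactly. This gives a no-go result for arbitrary KGB functions, including the region $\beta<1$ left stable by reference [7] and the enlarged region of reference [8]. Our main tool is a Legendre transformation. Such transformations are classical for Monge–Ampère equations and underlie the Galileon duality [10, 11], which has been used to find symmetric solutions [12]. Caustics and ghosts are also known to arise from the self-steepening of scalar waves [13, 14]. To the best of our knowledge, the exact solution in a GW background and the resulting bound on its lifetime are new.

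Section 2 reviews the known criteria and presents a cosmology inside the loophole. Section 3 contains the exact solution and its consequences. Section 4 discusses their scope. The field equation, the growth rate and the properties of the cosmological model are derived in appendices A, B and C, respectively.

## 2. Stability of the forced solution

In units where the reduced Planck mass is one, and with signature $(-,+,+,+)$, the KGB action is

$$S=\int d^4x\sqrt{-g}\left[\tfrac12R+K(\phi,X)-G(\phi,X)\Box\phi\right],\tag{1}$$

where $X=-\frac12\nabla_\mu\phi\nabla^\mu\phi$. We consider a flat cosmological background with ghost parameter $D=\alpha_{\rm K}+\frac32\alpha_{\rm B}^2>0$ and speed of sound $c_s>0$, as defined in reference [15]. We use

$$H\alpha_{\rm B}=2\dot\phi XG_X,\qquad \eta:=\frac{2XG_{XX}}{G_X},\qquad n:=2+\eta,\tag{2}$$

and assume $\alpha_{\rm B}\neq0$ throughout.

### 2.1. Interaction with gravitational waves: the known criteria

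As in references [7, 8], we work in the limit where the GW frequency is much larger than $H$. Let $\gamma_{ij}$ be the transverse and traceless metric perturbation and $\varphi$ the rescaled scalar perturbation. Define

$$M_{\mu\nu}:=\partial_\mu\partial_\nu\varphi+\tfrac12\Gamma_{\mu\nu},\qquad \Gamma_{ij}:=\frac{\alpha_{\rm B}}{2HD}\dot\gamma_{ij},\qquad\Gamma_{0\mu}:=0.\tag{3}$$

The scalar field equation is then (see appendix A)

$$\mathcal E:=M_{00}-c_s^2M_{kk}+2\left[M_{ij}M_{ij}-(M_{kk})^2\right]+2n\left[M_{00}M_{kk}-M_{0i}M_{0i}\right]=0.\tag{4}$$

Linearising around any solution gives $\delta\mathcal E=2Z^{\mu\nu}\partial_\mu\partial_\nu\delta\varphi$, where

$$Z^{00}=\tfrac12+nM_{kk},\quad Z^{0i}=-nM_{0i},\quad Z^{ij}=\left(-\tfrac12c_s^2+nM_{00}-2M_{kk}\right)\delta_{ij}+2M_{ij}.\tag{5}$$

The usual ghost-free and gradient-free conditions are that $Z^{00}>0$ and that $Z^{0i}Z^{0j}-Z^{00}Z^{ij}$ be positive definite [16]. They imply that $Z^{\mu\nu}$ has signature $(+,-,-,-)$. They can fail through a bad choice of frame, whereas a change of signature is observer independent [17]. We speak of *loss of hyperbolicity* only when $Z^{\mu\nu}$ ceases to have this signature. By *breakdown* we mean either this or a *caustic*, at which the second derivatives of the field diverge.

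Until section 3.5 we take $c_s<1$. Consider a plane GW depending on $u:=t-z$, with

$$\Gamma_{xx}=-\Gamma_{yy}=\Gamma_+(u),\qquad\Gamma_{xy}=\Gamma_\times(u),\qquad\Sigma:=\Gamma_+^2+\Gamma_\times^2.$$

The forced solution $\bar\varphi(u)$ of reference [7] obeys

$$\bar\varphi''=-\frac{\Sigma}{1-c_s^2}.\tag{6}$$

On this solution $Z^{xx}=-\frac12(1-c_s^2)v_x^2$ and $Z^{yy}=-\frac12(1-c_s^2)v_y^2$, where

$$v_{x,y}^2(u):=\frac{c_s^2\mp2\Gamma_++\ell\,\Sigma}{1-c_s^2},\qquad\ell:=\frac{2\eta}{1-c_s^2}.\tag{7}$$

For the linearly polarised wave $\Gamma_+=-\frac12\beta c_s^2\sin\omega u$, $\Gamma_\times=0$, this becomes

$$v_{x,y}^2=v_0^2\left(1\pm\beta\sin\omega u+b\sin^2\omega u\right).\tag{8}$$

Here, in terms of the strain amplitude $h_0$,

$$\beta=\frac{|\alpha_{\rm B}|\,\omega h_0}{HDc_s^2},\qquad v_0^2:=\frac{c_s^2}{1-c_s^2},\qquad b:=\tfrac12\eta v_0^2\beta^2.\tag{9}$$

At $\eta=0$, positivity of expression (8) requires $\beta<1$ [7]. If $b>\beta^2/4$, it holds for every amplitude. Together with $Z^{00}>0$, this gives the loophole of reference [8]:

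$$\eta>\frac{1-c_s^2}{2c_s^2},\qquad \beta^2<\frac{2(1-c_s^2)}{(2+\eta)c_s^4}.\tag{10}$$

### 2.2. A cosmology inside the loophole

The first condition in (10) involves only the background. We show in appendix C that a power-law model violates it at any linearly stable de Sitter solution with constant $\dot\phi\neq0$. This agrees with the scan of reference [8]. However, the obstruction disappears if each function has two terms. With $s:=\sqrt{2X}$ and a constant $H_*>0$, take

$$K=-\frac{3H_*^2}{164}\left(161\,s^{1/4}+3\,s^{161/4}\right),\qquad G=\frac{161H_*}{164}\left(\frac{s^{37/4}}{37}+\frac{3\,s^{197/4}}{197}\right).\tag{11}$$

This model is shift-symmetric and has no cosmological constant. Its solution with vanishing shift charge runs from radiation domination, through matter domination, to de Sitter space. We prove in appendix C that at all times

$$D>0,\qquad\frac1{1+2\eta}<c_s^2<\frac3{10},\qquad-\frac{16}{15}<w_\phi<-1.$$

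At late times $\alpha_{\rm B}\to161/164$, and conditions (10) allow amplitudes up to $\beta\approx14$.

Hence there is a phantom DE model with braiding of order one that always lies in the loophole. A general no-go result must come from a different mechanism.

## 3. Beyond the forced solution

From now on we assume that $v_x^2>0$ for every transverse direction $x$, since otherwise the forced solution has already lost hyperbolicity. Because sound is subluminal, $u$ is a time coordinate for the scalar [9]. We give initial data on $u=0$, and call their difference from the forced solution the *seed*.

### 3.1. Exact linearisation

Let $\varphi$ depend on $u$ and $x$. This class contains the fastest growing linear mode of reference [9]. The non-zero components of $M_{\mu\nu}$ are

$$M_{00}=M_{zz}=-M_{0z}=\varphi_{uu},\qquad M_{0x}=-M_{xz}=\varphi_{ux},$$

$$M_{xx}=\varphi_{xx}+\tfrac12\Gamma_+,\qquad M_{yy}=-\tfrac12\Gamma_+,\qquad M_{xy}=\tfrac12\Gamma_\times.$$

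Equation (4) reduces to

$$(1-c_s^2)\varphi_{uu}-(c_s^2-2\Gamma_+)\varphi_{xx}+2\eta\left(\varphi_{uu}\varphi_{xx}-\varphi_{ux}^2\right)+\Sigma=0.$$

Writing $\varphi=\bar\varphi(u)+\psi(u,x)$, with no smallness assumption, we obtain

$$\psi_{uu}-v_x^2(u)\,\psi_{xx}+\ell\left(\psi_{uu}\psi_{xx}-\psi_{ux}^2\right)=0.\tag{12}$$

Now introduce a coordinate $q$ and a function $U(u,q)$ through

$$x=q-\ell U_q,\qquad\psi=U-\tfrac12\ell U_q^2,\qquad\Delta:=\frac{\partial x}{\partial q}=1-\ell U_{qq}.\tag{13}$$

Then $d\psi=U_u\,du+U_q\,dx$, so $\psi_u=U_u$ and $\psi_x=U_q$. The derivatives transform as $\partial_x=\Delta^{-1}\partial_q$ and $\partial_u|_x=\partial_u|_q+\ell U_{uq}\Delta^{-1}\partial_q$. Therefore

$$\psi_{xx}=\frac{U_{qq}}\Delta,\qquad\psi_{ux}=\frac{U_{uq}}\Delta,\qquad\psi_{uu}=U_{uu}+\frac{\ell U_{uq}^2}\Delta.\tag{14}$$

Since $1+\ell\psi_{xx}=1/\Delta$, the left-hand side of equation (12) equals $(U_{uu}-v_x^2U_{qq})/\Delta$. The non-linear problem is thus equivalent to

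$$U_{uu}=v_x^2(u)\,U_{qq}.\tag{15}$$

This holds for any $\eta$, amplitude, polarisation and waveform.

The inverse map is $q=x+\ell\psi_x$. It exists for every seed with bounded $\psi_x$ and $1+\ell\psi_{xx}>0$, which we call regular. Uniqueness for equation (15) therefore gives uniqueness for equation (12) as long as $\Delta>0$. When $\Delta$ reaches zero, $U_{qq}=1/\ell$ and $\psi_{xx}$ diverges, which is a caustic.

Substituting into expressions (5), we find

$$Z^{uu}=\frac{1-c_s^2}{2\Delta},\quad Z^{uy}=0,\quad Z^{yy}=\frac{1-c_s^2}{2}\left[-v_y^2+\ell v_x^2U_{qq}+\frac{\ell^2U_{uq}^2}{\Delta}\right]-\frac{2U_{qq}}{\Delta},\tag{16}$$

where $Z^{uu}=Z^{00}-2Z^{0z}+Z^{zz}$. If $\Delta>0$ and $Z^{yy}>0$, then $Z^{\mu\nu}$ is positive definite on the plane spanned by $du$ and $dy$, and hyperbolicity has been lost.

At a node of the GW, where $\Gamma_{ij}=0$, we have $v_x=v_y=v_0$ and

$$\Delta\,Z^{yy}\geq-\tfrac12c_s^2\Delta^2-2U_{qq}.\tag{17}$$

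Consider a single mode, $U_{qq}=Y(u)\cos kq$. If no caustic has formed, then $|\ell Y|<1$ and $0<\Delta<2$. At a point where $U_{qq}=-|Y|$, inequality (17) gives $\Delta Z^{yy}>2(|Y|-c_s^2)$. Consequently, *a mode that reaches $|Y|\geq c_s^2$ at a node has broken down, whatever the value of $\eta$.*

### 3.2. No safe amplitude

Take the linearly polarised wave of section 2.1 and

$$U=-\frac{A}{k^2}f(\theta)\cos kq,$$

with $\theta$ linear in $u$. In both cases below, equation (15) takes the form

$$f''+\Omega^2W(\theta)f=0,\qquad W=1+\varepsilon\sin\theta-\chi\cos2\theta>0.\tag{18}$$

Here $\varepsilon>0$ and $\Omega^2=k^2\langle v_x^2\rangle/(d\theta/du)^2$, with brackets denoting a period average. We prove in appendix B that, for some $\Omega\leq1/2$, there is a solution that is positive on $(-\pi,\pi)$, vanishes at $\pm\pi$ and satisfies

$$f(\theta+2\pi)=-e^{\sigma}f(\theta),\qquad\sigma>\frac\varepsilon3.\tag{19}$$

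This bound does not assume that $\varepsilon$ is small. We are still free to choose the orientation of the seed.

If $b\leq\beta$, take $x$ along a polarisation axis, so that equation (8) applies. With $\theta=\omega u$,

$$\varepsilon=\frac{2\beta}{2+b}\geq\frac{2\beta}{2+\beta},\qquad\chi=\frac b{2+b}.$$

If $b>\beta$, rotate $x$ by $45^\circ$. Then $\Gamma_+=0$ and $v_x^2=v_y^2=v_0^2(1+b\sin^2\omega u)$. With $\theta=2\omega u-\pi/2$,

$$\varepsilon=\frac b{2+b}>\frac\beta{2+\beta},\qquad\chi=0,$$

and each GW cycle contains two periods of $W$. In this case the resonance is driven by the very term that opens the loophole.

In both cases the amplitude grows in each GW cycle by a factor larger than

$$\exp\left[\frac{2\beta}{3(2+\beta)}\right].\tag{20}$$

The surface $u=0$ is a node, and $f>0$ there. Fix $A$ so that $U_{qq}(0,q)=\delta\,c_s^2\cos kq$. The seed and all its derivatives then tend to zero with $\delta$. After $N$ complete cycles we are again at a node, and $|Y|$ exceeds $\delta c_s^2$ times the $N$-th power of expression (20). The criterion of section 3.1 now gives our main result.

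> **Result 1.** Let $\alpha_{\rm B}\neq0$ and $0<c_s<1$, with $\eta$ arbitrary. In a linearly polarised GW of any amplitude $\beta>0$, and for every sufficiently small $\delta>0$, the solution of equation (4) with the above seed breaks down within
> $$N=\left\lceil\left(\frac32+\frac3\beta\right)\ln\frac1\delta\right\rceil\tag{21}$$
> cycles of the wave.

At given $\beta$ and $\delta$, this bound depends on neither $\eta$ nor $c_s$. The wave need only last $N$ cycles. Moreover, $\Omega\leq1/2$ implies $k\langle v_x^2\rangle^{1/2}\leq\omega$, so the root mean square frequency of the seed does not exceed that of the GW.

As an illustration, conditions (10) can be met at $\beta=10$ with $\eta\approx20$ [8]. There a seed with $\delta=10^{-3}$ breaks down within 13 cycles, and one with $\delta=10^{-15}$ within 63.

For $\beta\to0$ at fixed $\eta$ and $c_s$, appendix B gives $\sigma\simeq\pi\beta/4$. This matches the linear growth of the energy, $e^{\beta\omega u/4}$, found in reference [9]. In that limit, the uniform rate (20) is within a factor $3\pi/4$ of the exact one.

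### 3.3. Caustic or loss of hyperbolicity?

One could hope that the breakdown is always a caustic, to be smoothed locally by higher derivative terms. This is not the case.

For $\eta=0$ we have $\Delta\equiv1$, so there are no caustics. For $\eta<0$, approaching a caustic means that $U_{qq}\to1/\ell<0$ and $\Delta\to0^+$. Equation (16) then gives $Z^{yy}\to+\infty$, so hyperbolicity is lost first.

For $\eta>0$ we have $\chi\geq0$, and so $W(\theta)>W(\pi)$ on $(0,\pi)$. By appendix B, $f$ decreases from its maximum $f_m$, attained at some $\theta_m\in(0,\pi)$, to zero at $\pi$. Multiplying equation (18) by $2f'$ and integrating gives

$$f'(\pi)^2=\Omega^2\int_{\theta_m}^\pi W\,(-f^2)'\,d\theta>\Omega^2W(\pi)f_m^2.$$

Hence

$$\varrho:=\frac{|f'(\pi)|}{\Omega\sqrt{W(\pi)}\,f_m}>1.\tag{22}$$

Let $\theta_j=(2j+1)\pi$ and $m:=\ell Af_me^{j\sigma}$. Up to $\theta_j$ we have $\Delta\geq1-m$. At $\theta_j$ we have $U_{qq}\equiv0$ and, for both orientations, $v_x=v_y$. Equation (16) then yields

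$$\max_qZ^{yy}=\tfrac12(1-c_s^2)\,v_x^2\left(\varrho^2m^2-1\right).$$

Choose $A$ so that $1/\varrho<m<1$. The solution is then smooth up to $\theta_j$ and has $Z^{yy}>0$ somewhere on that surface. Taking $j$ large makes the seed as small as we wish.

> **Result 2.** For every $\eta$, there are arbitrarily small seeds in Result 1 for which hyperbolicity is lost while the solution is still smooth. For $\eta\leq0$ this is true of all of them.

### 3.4. No tuning of the seed

We now allow any non-zero smooth GW of period $T$, with any polarisation. Since $v_y^2-v_x^2\propto\Gamma_+$, there are transverse directions $x$ for which $v_x$ is not constant. Fix one of them. The Fourier modes of $U$ obey

$$\hat U_{uu}+k^2v_x^2\hat U=0.$$

We first show that this equation has an instability band. With $d\tau=v_x\,du$, the function $\Xi=\sqrt{v_x}\,\hat U$ satisfies

$$-\Xi_{\tau\tau}+Q\,\Xi=k^2\Xi,\qquad Q=\frac{(\sqrt{v_x})_{\tau\tau}}{\sqrt{v_x}}.$$

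The spectrum starts at $k^2=0$, because $\sqrt{v_x}$ is a positive periodic solution there. Borg's theorem states that a Hill operator with a real, smooth, periodic potential and no finite instability interval has a constant potential [18]. If $Q$ were constant, integrating $(\sqrt{v_x})_{\tau\tau}=Q\sqrt{v_x}$ over a period would give $Q=0$, and then $v_x$ would be constant. So there is an open interval $I$ of unstable wavenumbers $k>0$.

Take a non-zero smooth regular seed with compact support in $x$. The data for $U$ also have compact support, so $d(k):=(\hat U,\hat U_u)|_{u=0}$ is entire and not identically zero. The monodromy matrix $\mathsf M(k)$ is entire, is real for real $k$, and satisfies

$$\det\mathsf M=1,\qquad\operatorname{tr}\mathsf M=2-k^2T^2\langle v_x^2\rangle+O(k^4).$$

Suppose that $d(k)$ lay in the contracting eigenspace for all $k\in I$. Then $\mathsf Md=\mu(k)d$, where $\mu$ is a ratio of entire functions and is real on $I$. By analytic continuation this identity holds for all $k$, and $\mu$ is real on the real axis away from its poles. But the eigenvalues of $\mathsf M$ are not real for small real $k\neq0$, which is a contradiction.

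Thus, for some $k\in I$, the Fourier transform of $U_{qq}$ grows exponentially along a sequence $u=u_0+jT$. The length $L(u)$ of an interval containing the support grows only linearly. Since $\int U_{qq}\,dq=0$, the positive and negative parts of $U_{qq}$ have equal integrals. Along that sequence, therefore,

$$\max_q(\pm U_{qq})\geq\frac{k^2|\hat U(u,k)|}{2L(u)}\longrightarrow\infty$$

for both signs. If $\ell\neq0$, then $\Delta$ reaches zero. If $\ell=0$, then $Z^{yy}$ becomes positive.

> **Result 3.** For $0<c_s<1$, in any smooth periodic plane GW and along any transverse direction with non-constant $v_x$, every non-zero smooth regular seed with compact support in $x$ breaks down at a finite value of $u$.

Without the GW, equation (15) is the free wave equation and small seeds remain small for ever. The breakdown is therefore caused by the wave.

### 3.5. Luminal and superluminal sound

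For $c_s\geq1$, the coordinate $u$ is no longer a time for the scalar. Reference [7] found a solution for $c_s=1$ and $\eta=0$ on which $Z^{00}$ changes sign although the signature does not. It left the case $c_s>1$ open. We adapt its secularly growing ansatz to the beat of two waves.

For $\varphi(t,z)$ and GWs travelling along $\pm z$, equation (4) reads

$$\varphi_{tt}-c_s^2\varphi_{zz}+2n\left(\varphi_{tt}\varphi_{zz}-\varphi_{tz}^2\right)+\Sigma=0.\tag{23}$$

Take two circularly polarised waves,

$$\Gamma_++i\Gamma_\times=\Gamma_0\left[e^{ik(1+w)(t-z)/2}+e^{ik(1-w)(t+z)/2}\right],$$

with $0<w\neq1$. Then $\Sigma=2\Gamma_0^2(1+\cos k\xi)$, where $\xi:=z-wt$.

Try $\varphi=tP(\xi)+\frac12\kappa t^2$, with $\kappa$ constant and $p:=P'$. The left-hand side of equation (23) becomes

$$(w^2-c_s^2+2n\kappa)\,tp'+\kappa+\Sigma-2wp-2np^2.$$

For small $\Gamma_0$ and $\kappa$, we therefore have an exact solution if

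$$w^2=c_s^2-2n\kappa,\qquad p=\frac{\Sigma+\kappa}{w+\sqrt{c_s^2+2n\Sigma}}.\tag{24}$$

The matrix $Z^{\mu\nu}$ is block diagonal. By equation (23), its $(t,z)$ block has determinant $-\frac14(c_s^2+2n\Sigma)<0$, so it has one positive direction. For the transverse block,

$$\tfrac12\left(Z^{xx}+Z^{yy}\right)=-\tfrac12c_s^2+n(\kappa-2wp)+(nw^2-2)\,t\,p'(\xi).\tag{25}$$

The function $p'$ takes both signs. If $nw^2\neq2$, a second positive direction therefore appears at a finite time.

We can choose $\kappa=O(\Gamma_0^2)$ so that $w\neq1$ and $nw^2\neq2$, except when $n=0$ and $c_s=1$. In that case a single linearly polarised wave gives a non-constant periodic $\Sigma(z-t)$, and the same formulae apply with $w=1$ and $\kappa=0$. At $t=0$, all components of $M_{\mu\nu}$ are uniformly $O(\Gamma_0)$.

> **Result 4.** For every $c_s>0$ and every $\eta$, there are smooth solutions of equation (4), with arbitrarily weak GWs and arbitrarily small initial $M_{\mu\nu}$, that lose hyperbolicity in finite time.

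### 3.6. Summary

The criteria of references [7, 8] correctly describe the forced solution, and the model (11) meets the background condition of the loophole at all times. However, arbitrarily small departures from the forced solution lead to breakdown, for any $\eta$ and any amplitude. For subluminal sound, the amplitude threshold is replaced by the bound (21) on the lifetime, which is only logarithmic in the size of the seed.

## 4. What remains open?

No choice of $K(\phi,X)$ and $G(\phi,X)$ with $\alpha_{\rm B}\neq0$ makes the cosmological background non-linearly stable against GWs in the high-frequency limit. In particular, breaking the shift symmetry does not help, which answers a question raised in reference [8]. Within the KGB family, only $k$-essence avoids the mechanism, since then $\Gamma_{ij}$ and the non-linear terms of equation (4) are absent.

These are exact statements about the classical equation (4). They assume that the effective theory is valid at the GW frequency and at the corresponding sound wavelength. As in reference [7], what happens after the breakdown depends on the ultraviolet completion.

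We have not derived a new observational bound on $\alpha_{\rm B}$, for two reasons. First, astrophysical signals chirp, so a mode stays in resonance for a limited time. Equation (15) is still exact for such signals, and it reduces the problem to computing the gain of a linear oscillator for a given waveform. Second, our seeds vary along one transverse direction. This suffices to prove instability, but it does not decide whether generic three-dimensional noise ends in the same way or saturates as suggested in reference [9]. Any argument for the survival of a sizeable braiding must now rest on effects of this kind, or on new physics at long wavelengths, since conditions (10) do not secure it.

## Appendix A. The high-frequency equation

Write $\phi_\mu=\nabla_\mu\phi$ and $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$. Varying the action (1) gives

$$\nabla_\mu\left[(K_X-G_X\Box\phi)\phi^\mu\right]-\Box G+K_\phi-G_\phi\Box\phi=0.$$

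The third derivatives cancel, leaving a term $G_XR_{\mu\nu}\phi^\mu\phi^\nu$. The Einstein equations replace this term by an expression at most linear in $\phi_{\mu\nu}$ [1]. The result is a polynomial of degree two in $\phi_{\mu\nu}$, with quadratic part

$$G_X\left[\phi_{\mu\nu}\phi^{\mu\nu}-(\Box\phi)^2\right]+G_{XX}\left[\phi^\mu\phi^\nu\phi_{\mu\nu}\Box\phi-\phi^\mu\phi_{\mu\rho}\phi^{\rho\nu}\phi_\nu\right].$$

In the rest frame of the field this equals

$$G_X\left[\phi_{ij}\phi_{ij}-(\phi_{kk})^2+n\left(\phi_{00}\phi_{kk}-\phi_{0i}\phi_{0i}\right)\right].\tag{A.1}$$

Now let $H/\omega\to0$ with $\beta$ and the number of cycles fixed. Then $\gamma_{ij}=O(H/\omega)$ and $\delta\phi=O(H\dot\phi/\omega^2)$. The coefficients of the polynomial tend to their background values, whereas

$$\delta\phi_{\mu\nu}=\partial_\mu\partial_\nu\delta\phi-\tfrac12\dot\phi\,\dot\gamma_{\mu\nu}$$

stays finite. The stress tensor is $O(H^2)$ and the curvature of the wave is $O(H\omega)$, so the GW propagates freely.

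The term linear in $\delta\phi_{\mu\nu}$ is given by the cosmological acoustic metric [1]. It is

$$-\mathcal D\left(\delta\phi_{00}-c_s^2\delta\phi_{kk}\right),\qquad\mathcal D:=\frac{H^2D}{2X}.$$

The quadratic term is expression (A.1) evaluated on $\delta\phi_{\mu\nu}$. Setting $\delta\phi_{\mu\nu}=-(2\mathcal D/G_X)M_{\mu\nu}$ and dividing by $2\mathcal D^2/G_X$ gives equations (3) and (4).

For $\eta=0$ this is equation (3.7) of reference [7]. For $\eta\neq0$ it agrees with the Lagrangian of reference [8]. The field equation printed there has the opposite sign for the $\eta$ term, which vanishes on the forced solution and so does not affect the conclusions of that work.

## Appendix B. A lower bound on the growth rate

Let $\Omega^2$ be the lowest Dirichlet eigenvalue of equation (18) on $[-\pi,\pi]$, with eigenfunction $f>0$. This function is concave on that interval.

The Rayleigh quotient of $\cos(\theta/2)$ equals $1/4$, so $\Omega\leq1/2$. For a lower bound we use the standard argument for Lyapunov-type inequalities [19]. The Dirichlet Green function of $-d^2/d\theta^2$ satisfies $\mathcal G(\theta,\theta')\leq(\pi^2-\theta'^2)/2\pi$. Evaluating $f=\Omega^2\int\mathcal GWf$ at the maximum of $f$ gives

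$$\frac1{\Omega^2}\leq\int_{-\pi}^\pi\frac{\pi^2-\theta^2}{2\pi}\,W\,d\theta=\frac{2\pi^2}3+\frac\chi2<\frac{24}\pi,\tag{B.1}$$

where $\chi<1$ follows from $W(0)>0$.

Extend $f$ to the real line as a solution. Both $f(\theta)$ and $f(\theta+2\pi)$ vanish at $-\pi$, so they are proportional:

$$f(\theta+2\pi)=-e^\sigma f(\theta),\qquad e^\sigma:=-\frac{f'(\pi)}{f'(-\pi)}.$$

On $[0,\pi]$ define $\tilde f(\theta):=f(-\theta)$, $\Pi:=f\tilde f$ and $\mathcal W:=f'\tilde f-f\tilde f'$. Equation (18) gives

$$\mathcal W'=-2\Omega^2\varepsilon\,\Pi\sin\theta,\qquad\mathcal W(\pi)=0.$$

In particular $\mathcal W(0)=2f(0)f'(0)>0$, so the maximum of $f$ lies in $(0,\pi)$.

The ratio $f/\tilde f$ goes from $1$ at $\theta=0$ to $e^\sigma$ at $\theta=\pi$, and its logarithmic derivative is $\mathcal W/\Pi$. Hence

$$\sigma=2\Omega^2\varepsilon\int_0^\pi d\theta\int_\theta^\pi d\theta'\,\frac{\Pi(\theta')}{\Pi(\theta)}\sin\theta'.\tag{B.2}$$

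Both $f$ and $\tilde f$ are concave and vanish at $\pi$. For $\theta'\geq\theta$ this implies

$$\frac{\Pi(\theta')}{\Pi(\theta)}\geq\left(\frac{\pi-\theta'}{\pi-\theta}\right)^2.$$

Exchanging the integrals and setting $r=\pi-\theta'$, the double integral is at least

$$\int_0^\pi r^2\sin r\left(\frac1r-\frac1\pi\right)dr=\frac4\pi.$$

With inequality (B.1) we conclude that $\sigma\geq8\Omega^2\varepsilon/\pi>\varepsilon/3$, which is the bound (19).

For $\varepsilon,\chi\to0$ we have $\Omega\to1/2$ and $f\to\cos(\theta/2)$. The double integral in equation (B.2) then tends to $\pi/2$, so $\sigma\simeq\pi\varepsilon/4$.

## Appendix C. Background evolution inside the loophole

With $s=\dot\phi>0$, consider the shift-symmetric family

$$K=-3H_*^2F(s),\qquad\frac{dG}{ds}=H_*s^{\nu-1}F'(s),\qquad F(1)=1.$$

As in the models of reference [20], a steep braiding function makes the expansion close to that of $\Lambda$CDM. The shift current is

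$$J=\dot\phi K_X+6HXG_X=3H_*F'\left(Hs^\nu-H_*\right).$$

The scalar equation is $J\propto a^{-3}$ [1], and it is solved by $H=H_*s^{-\nu}$. On this solution $\rho_\phi=-K$, and the Friedmann equation reads

$$\rho_m+\rho_r=3H_*^2\left(s^{-2\nu}-F\right).\tag{C.1}$$

Using definitions (2) and $H^2\alpha_{\rm K}=s^2\,\partial J/\partial s|_H$, we obtain

$$\alpha_{\rm B}=s^{2\nu+1}F',\qquad n=\nu+\frac{sF''}{F'},\qquad D=3\alpha_{\rm B}\left(\nu+\tfrac12\alpha_{\rm B}\right).$$

Let $\epsilon_H:=-\dot H/H^2=\nu\dot s/(Hs)$. Differentiating equation (C.1) and $\alpha_{\rm B}$ gives

$$\left(2+\frac{\alpha_{\rm B}}\nu\right)\epsilon_H=3\Omega_m+4\Omega_r,\qquad\frac{\dot\alpha_{\rm B}}{H\alpha_{\rm B}}=\frac{\nu+1+n}\nu\,\epsilon_H.$$

The standard expression for the speed of sound [15] is

$$Dc_s^2=(2-\alpha_{\rm B})\left(\epsilon_H+\tfrac12\alpha_{\rm B}\right)+\frac{\dot\alpha_{\rm B}}H-3\Omega_m-4\Omega_r.$$

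It now reduces to

$$c_s^2=\frac{1-\frac12\alpha_{\rm B}+n\epsilon_H/\nu}{3\left(\nu+\frac12\alpha_{\rm B}\right)}.\tag{C.2}$$

The first condition in (10) is $(2n-3)c_s^2>1$.

*Power laws.* A de Sitter solution with constant $\dot\phi\neq0$ has $J=0$. After rescaling the field to $s=1$, the model takes the above form with $F=s^r$. Then $\alpha_{\rm B}=r$, $n=\nu+r-1$, and the term in $\epsilon_H$ is absent. Linear stability requires $0<r<2$ and $2\nu+r>0$. It follows that

$$(2n-3)c_s^2=\frac{2-r}3\cdot\frac{2\nu+2r-5}{2\nu+r}<\frac23,$$

so the condition fails.

*The model (11).* Here $\nu=10$ and $F=(161s^{1/4}+3s^{161/4})/164$. The right-hand side of equation (C.1) decreases from infinity to zero on $0<s\leq1$, so $s$ increases from $0$ to $1$ as the Universe expands. With $\zeta:=s^{20}$,

$$\alpha_{\rm B}=\frac{161}{656}\,s^{1/4}\zeta\left(1+3\zeta^2\right),\qquad n=\frac{37}4+\frac{120\zeta^2}{1+3\zeta^2},\qquad\Omega_\phi=\zeta F.$$

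These expressions imply

$$0<\alpha_{\rm B}<\zeta,\qquad9+30\zeta^2<n<40,\qquad\tfrac{10}7(1-\zeta)\leq\epsilon_H\leq2.$$

Hence $D>0$, and equation (C.2) gives $0<c_s^2<3/10$. The numerator of $(2n-3)c_s^2$ is larger than

$$\frac{15}{14}\left(1+4\zeta^2\right)(32-25\zeta)=\frac{15}{14}\left[32+3\zeta^2+25(1-\zeta)\,\zeta(4\zeta-1)\right]>32,$$

because $\zeta(4\zeta-1)\geq-1/16$. The denominator is smaller than $31.5$. So the first condition in (10) holds at all times.

Finally, $1+w_\phi=-(\epsilon_H/30)\,sF'/F$ with $0<sF'/F<1$. This gives $-16/15<w_\phi<-1$.
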